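\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}

\begin{document}

\title{Minimal periods for billiards beyond ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A periodic billiard trajectory inside an ellipsoid of $\Rset^{n+1}$ whose caustics have type $\sigma$ has period at least a number $\varkappa(\sigma)$ between $n+2$ and $2n+2$. Casas and Ram\'{\i}rez-Ros deduced this from a conjecture that Dragovi\'c and Radnovi\'c later proved. We show that the result does not depend on integrability. The type can be defined without caustics, and the same bounds hold inside every table, convex or not, that is tangent at each point to a nondegenerate ellipsoid with the coordinate axes as axes. The bounds improve as the table becomes round, at a rate that is sharp up to an absolute factor.

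We also prove that the bounds are attained far from ellipsoids. Let $n\ge2$, and take any closed convex hypersurface of positive curvature that is symmetric in the coordinate hyperplanes. All its sufficiently flat diagonal images have at least $2^n$ trajectories of each type $\sigma$ and each period $m\ge\varkappa(\sigma)$, under the parity restriction that holds for ellipsoids. The winding numbers can be prescribed too.
\end{abstract}

\section{Introduction}

Birkhoff~\cite{B} proved that a smooth strictly convex planar billiard has at least two periodic trajectories for each period and each number of turns. In higher dimensions a general table has no number of turns, and topological results such as~\cite{FT} count periodic trajectories without describing their shape.

Ellipsoids are the exception. A generic trajectory inside a nondegenerate ellipsoid of $\Rset^{n+1}$ is tangent to $n$ confocal quadrics, its caustics, which come in $2^n$ types $\sigma\in\{0,1\}^n$. A periodic trajectory also has winding numbers $m_0,\ldots,m_n$, the first one being its period. Casas and Ram\'{\i}rez-Ros~\cite{CR11} conjectured that these numbers decrease strictly. They deduced a lower bound on the period, whose closed form is
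\begin{equation}\label{eq:kappa}
\varkappa(\sigma)=n+2+\#\{1\le j\le n:\sigma_j=\sigma_{j+1}\},\qquad \sigma_{n+1}:=1.
\end{equation}
Dragovi\'c and Radnovi\'c~\cite{DR19} proved the conjecture by means of extremal polynomials, so the bound is now unconditional. Trajectories of small period were studied in~\cite{CR11,RR,DR19}.

All these works rest on integrability. Even the statement seems tied to ellipsoids, since only quadrics have caustics when $n\ge2$; see~\cite{Be}. Small symmetric perturbations were proposed as a problem in~\cite{CR11} and discussed in~\cite{CR12}. We ask two global questions. Do the bounds hold for tables without caustics? Do such tables attain them?

We call a hypersurface $Q$ \emph{ordered} when it is tangent at each point $q$ to an ellipsoid $\sum_j w_j(q)x_j^2=1$ with $w_1(q)>\cdots>w_{n+1}(q)>0$. Every compact level set $\Phi(x_1^2,\ldots,x_{n+1}^2)=1$ around the origin with $\partial_1\Phi>\cdots>\partial_{n+1}\Phi>0$ is an example. We measure the deviation from a sphere by
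\[
\varepsilon=\max_Q (w_1/w_{n+1})-1.
\]
A trajectory is \emph{proper} when no coordinate hyperplane contains it. We assign to each proper periodic trajectory a type $\sigma$, which is the caustic type when $Q$ is an ellipsoid. In $\Rset^3$ the types $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ are called EH1, H1H1, EH2, H1H2, and our results read as follows.

\begin{thm}\label{thm:3D}
\begin{enumerate}
\item Inside any ordered surface of $\Rset^3$, a proper periodic trajectory of type EH1, H1H1, EH2, or H1H2 has period at least $5$, $4$, $5$, or $6$, respectively. Its period is also at least $1/\sqrt\varepsilon$.
\item Let $Q_0\subset\Rset^3$ be a closed convex $C^2$ surface of positive curvature, symmetric in the coordinate planes. Every sufficiently flat image of $Q_0$ by a diagonal matrix is ordered. It has at least four trajectories of type EH1 and four of type EH2 for each period $m\ge5$, four of type H1H1 for each even period $m\ge4$, and four of type H1H2 for each even period $m\ge6$.
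\end{enumerate}
\end{thm}

Both parts hold in higher dimensions. The lower bound becomes
\[
m\ge\max\left\{\varkappa(\sigma),\ \frac{\varkappa(\sigma)-3+\sigma_1}{2\sqrt\varepsilon}\right\};
\]
see theorem~\ref{thm:Lower}. The second term is sharp up to a factor $5$ when $n\ge2$. It is a quantitative form, for all ordered tables, of the principle of~\cite{CR11} that rounder ellipsoids have poorer dynamics. It also shows that some flatness is needed in part (ii). That part follows from a Birkhoff-like statement, theorem~\ref{thm:Existence}: \emph{all the winding numbers that occur in ellipsoids occur in the flat images of every symmetric convex table of positive curvature.} The table $Q_0$ need not be close to an ellipsoid.

The starting point is that each coordinate of a trajectory solves the equation of a string with point masses at the impacts. For ellipsoids this belongs to the known relation between billiards and finite-gap spectral problems~\cite{MV,ACFHM}. The main new tool is lemma~\ref{lem:Gap}, which locates the spectrum of the string for an arbitrary flat table. It allows us to continue trajectories from an ellipsoid to the given table. Continuation with nodal invariants is a classical idea~\cite{Ra}, and the symmetric trajectories that we continue were classified in~\cite{CR12}. Other periodic trajectories of symmetric planar tables have been found by monotonicity methods in~\cite{ORS}.

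The paper is organized as follows. Section~\ref{sec:Pre} collects known facts on ellipsoids and strings. Section~\ref{sec:Type} defines the type and contains the lower bounds. Ellipsoids are studied in section~\ref{sec:Ell}, and flat convex tables in section~\ref{sec:Flat}. Two technical lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:Pre}

Trajectories $x(t)$ are parameterized by arc length, and all impacts are transverse. At a corner of a piecewise linear function, a dot denotes the mean of the two one-sided derivatives. A \emph{closed trajectory with $m$ bounces} may repeat a shorter one. Its \emph{period} is the least number of bounces after which it closes. We write $G$ for the group of diagonal matrices with entries $\pm1$.

\subsection{Confocal quadrics and winding numbers}

The following facts can be found in~\cite{Au,CR11,RR}. Consider the ellipsoid $\sum_j x_j^2/a_j=1$, with $a_0:=0<a_1<\cdots<a_{n+1}$. Given a position $x$ and a velocity $\dot x$, set
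\[
U=1-\sum_j\frac{x_j^2}{a_j-s},\qquad V=\sum_j\frac{x_j\dot x_j}{a_j-s},\qquad
P=\sum_j\frac{\dot x_j^2}{a_j-s}-\frac{1-|\dot x|^2}{s}.
\]
The last term vanishes between impacts. The \emph{elliptic coordinates} $\mu_0\le\cdots\le\mu_n$ of a point and the \emph{caustic parameters} $\lambda_1\le\cdots\le\lambda_n$ of a line are defined by
\begin{equation}\label{eq:UVP}
U=\frac{\prod_{j=0}^n(\mu_j-s)}{\prod_{j=1}^{n+1}(a_j-s)},\qquad
V^2+UP=\frac{\prod_{j=1}^n(\lambda_j-s)}{\prod_{j=1}^{n+1}(a_j-s)}.
\end{equation}
The caustic parameters are constant along a trajectory, positive, and satisfy $a_{j-1}\le\lambda_j\le a_{j+1}$. We write
\[
T(s)=\prod_{j=1}^{n+1}(a_j-s)\prod_{j=1}^n(\lambda_j-s)=\prod_{i=1}^{2n+1}(c_i-s),\qquad c_0:=0<c_1\le\cdots\le c_{2n+1}.
\]
The trajectory is \emph{nonsingular} when the $c_i$ are distinct. It is then proper, and $\{c_{2j-1},c_{2j}\}=\{a_j,\lambda_j\}$. Its \emph{caustic type} is given by $\sigma_j=0$ if $\lambda_j<a_j$, and $\sigma_j=1$ otherwise. With the convention $\sigma_{n+1}=1$, which we keep throughout, $a_j=c_{2j-\sigma_j}$ for all $j$. The nonsingular parameters $\lambda$ of type $\sigma$ form an open set $\Lambda_\sigma\subset\Rset^n$.

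Along a nonsingular trajectory, $\mu_j$ moves monotonically back and forth between $c_{2j}$ and $c_{2j+1}$. If the trajectory is closed, the number $m_j$ of complete oscillations is its $j$-th \emph{winding number}, and $m_0$ is the number of bounces.

\begin{defi}
A sequence of integers $m_0>m_1>\cdots>m_n>0$ is \emph{$\sigma$-admissible} when $m_{j-\sigma_j}$ is even for $j=1,\ldots,n+1$.
\end{defi}

\begin{thm}[\cite{DR06}; see also \cite{CR11,RR}]\label{thm:DR}
Let $\lambda\in\Lambda_\sigma$, and let $(m_0,\ldots,m_n)$ be $\sigma$-admissible. If
\begin{equation}\label{eq:Abel}
\sum_{j=0}^n(-1)^jm_j\int_{c_{2j}}^{c_{2j+1}}\frac{s^i\,ds}{\sqrt{T(s)}}=0,\qquad i=0,\ldots,n-1,
\end{equation}
then all trajectories with caustic parameter $\lambda$ close after $m_0$ bounces, with these winding numbers.
\end{thm}

The bound of~\cite{CR11} is defined as the least $m_0$ in a $\sigma$-admissible sequence. It agrees with~(\ref{eq:kappa}) by the next lemma. We use the obvious fact that
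\begin{equation}\label{eq:parity}
k_1>\cdots>k_{n+1},\quad k_j\equiv\sigma_j \pmod 2\quad\Longrightarrow\quad k_1-k_{n+1}\ge\varkappa(\sigma)-2,
\end{equation}
with equality when all the steps are $1$ or $2$.

\begin{lem}\label{lem:Adm}
Every $\sigma$-admissible sequence has $m_0-m_n\ge\varkappa(\sigma)-2$. There is one with $m_0=\varkappa(\sigma)$ and $m_n=2$.
\end{lem}

\begin{proof}
Set $m_{n+1}=0$ and $k_j=m_{j-\sigma_j}-\sigma_j$. Then $m_j\le k_j<m_{j-1}$ and $k_{n+1}=m_n-1$, so~(\ref{eq:parity}) gives the inequality. Conversely, take the sequence in~(\ref{eq:parity}) with $k_{n+1}=1$ and steps $1$ or $2$. Set $m_0=k_1+1$. For $j\ge1$, set $m_j=k_j$ if $\sigma_j=0$, and $m_j=k_{j+1}+1$ if $\sigma_j=1$.
\end{proof}

\subsection{Periodic strings}

A \emph{string} is a pair of positive $m$-periodic sequences of masses $\nu_k$ and lengths $\ell_k=t_{k+1}-t_k$. Let $L=\ell_1+\cdots+\ell_m$, and consider the equation
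\begin{equation}\label{eq:String}
\ddot y=-\xi\,y\sum_{k\in\Zset}\nu_k\delta_{t_k}.
\end{equation}
Its solutions are continuous and piecewise linear, and their slope jumps by $-\xi\nu_ky(t_k)$ at $t_k$. A nontrivial real solution has only simple zeros, at most one in each interval $[t_k,t_{k+1})$. Let $M(\xi)$ be the monodromy matrix acting on $(y,\dot y)$, so $\det M=1$. The \emph{discriminant} is $\Delta=\frac12\tr M$, and the \emph{spectrum} is $\Sigma=\Delta^{-1}([-1,1])$.

Equation~(\ref{eq:String}) is the eigenvalue problem of a periodic Jacobi operator, whose Floquet and oscillation theory is classical.

\begin{thm}[\cite{At,Te}]\label{thm:Floquet}
\begin{enumerate}
\item $\Delta$ is a polynomial of degree $m$ with $\Delta(0)=1$. The spectrum consists of $m$ bands in $[0,\infty)$ with disjoint interiors, each mapped bijectively onto $[-1,1]$.
\item Call the closed interval between the bands $l$ and $l+1$ the $l$-th gap, and the closed half-line after the last band the $m$-th gap. If a gap is a single point, then $M=\pm{\rm Id}$ there. Otherwise the gap is called nondegenerate, and $\Delta'\neq0$ at its finite ends.
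\item The $L$-periodic eigenvalues, with multiplicity, are $0$ and the finite ends of the even gaps. Exactly $l$ of them lie below an interior point of the $l$-th gap.
\item The $l$-th Dirichlet eigenvalue on any interval of length $L$ lies in the $l$-th gap. If $\xi$ is in the $l$-th gap, a real Floquet solution has $l$ zeros per period.
\end{enumerate}
\end{thm}

The first claim in (iv) is the min-max principle, because the Dirichlet condition adds one constraint to both the periodic and the antiperiodic conditions. The second claim is then Sturm's theorem on an interval that starts at a zero of the solution.

\section{The type of a periodic trajectory}\label{sec:Type}

\subsection{Definition and interpretation}

Let $Q\subset\Rset^{n+1}$ be a $C^1$ radial graph over the unit sphere. Let $v(x)$ be its normal vector at $x$, normalized by $\langle v(x),x\rangle=1$.

\begin{defi}
$Q$ is \emph{ordered} when $v(x)=(w_1(x)x_1,\ldots,w_{n+1}(x)x_{n+1})$ for some continuous functions $w_1>\cdots>w_{n+1}>0$ on $Q$.
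\end{defi}

Ellipsoids correspond to the constants $w_j=1/a_j$. Consider a closed trajectory with $m$ bounces inside an ordered table. Its impact points $q_k=x(t_k)$ and unit velocities $p_k$ satisfy
\begin{equation}\label{eq:Billiard}
q_{k+1}-q_k=\ell_kp_k,\qquad p_k-p_{k-1}=-\nu_kv(q_k),\qquad \ell_k,\nu_k>0.
\end{equation}
We call $(\nu_k,\ell_k)$ \emph{the string of the trajectory}. We note that $\nu_k\le2/|v(q_k)|\le2|q_k|$. Given a function or a constant $w$, we introduce the quadratic form
\[
I_w(y)=\sum_{k=1}^m\left(\frac{(y_{k+1}-y_k)^2}{\ell_k}-\nu_kw(q_k)y_k^2\right)
\]
on $m$-periodic real sequences. Its index is its number of negative squares.

\begin{defi}
Let $i_j=\ind I_{w_j}$. The \emph{type} of a proper closed trajectory is the vector $\sigma\in\{0,1\}^n$ such that $\sigma_j\equiv i_j\pmod2$ for $j=1,\ldots,n$.
\end{defi}

Let $N_j$ be the number of crossings with the hyperplane $\{x_j=0\}$ along the $m$ bounces.

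\begin{lem}\label{lem:Index}
For a proper closed trajectory, $m>i_1>\cdots>i_{n+1}$. Each $N_j$ is positive and even, and $i_j\in\{N_j-1,N_j\}$.
\end{lem}

\begin{proof}
By~(\ref{eq:Billiard}), the coordinate $x_j(t)$ is a nontrivial periodic solution of
\begin{equation}\label{eq:Coord}
\ddot y=-y\sum_k\nu_kw_j(q_k)\delta_{t_k}.
\end{equation}
Hence $I_{w_j}$ has a kernel, and it is nonpositive on a subspace of dimension $i_j+1\le m$. If $j>1$, the form $I_{w_{j-1}}$ is negative definite on that subspace, so $i_{j-1}>i_j$.

Now apply theorem~\ref{thm:Floquet} to the string with masses $\nu_kw_j(q_k)$. The value $\xi=1$ is an end of an even gap, whose number is $N_j$. The index $i_j$ counts the periodic eigenvalues below $1$. It equals $N_j$ if $1$ is the right end of a nondegenerate gap, and $N_j-1$ otherwise.
\end{proof}

Thus $\sigma_j$ tells at which end of a gap the coordinate $x_j$ sits. In particular, the type does not change when the trajectory is repeated. We identify it with the caustic type in proposition~\ref{pro:Spectrum}.

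\subsection{Lower bounds on the periods}

\begin{thm}\label{thm:Lower}
Let $Q\subset\Rset^{n+1}$ be ordered, and let $\varepsilon=\max_Q(w_1/w_{n+1})-1$. The period $m$ of any proper periodic trajectory of type $\sigma$ satisfies
\[
m\ge\varkappa(\sigma)\qquad\mbox{and}\qquad m\ge\frac{\varkappa(\sigma)-3+\sigma_1}{2\sqrt\varepsilon}.
\]
\end{thm}

\begin{proof}
By lemma~\ref{lem:Index}, the integers $i_1>\cdots>i_n>N_{n+1}-1$ have parities $\sigma_1,\ldots,\sigma_{n+1}$. So~(\ref{eq:parity}) gives $i_1\ge N_{n+1}+\varkappa(\sigma)-3$. The first bound follows from $m>i_1$ and $N_{n+1}\ge2$. Since $N_1=i_1+\sigma_1$, we also get
\[
N_1-N_{n+1}\ge\varkappa(\sigma)-3+\sigma_1.
\]
On the other hand, $N_1-N_{n+1}\le2m\sqrt\varepsilon$ by lemma~\ref{lem:Crossings} in appendix~\ref{ap:Cross}.
\end{proof}

\section{Billiard inside a nondegenerate ellipsoid}\label{sec:Ell}

Ellipsoids are the starting point of our continuation. Much of the next two subsections recasts results of~\cite{RR,DR19} in terms of the string, whose discriminant plays the role of their extremal polynomial.

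\subsection{The spectrum of a closed trajectory}

Given $s>0$ with $s\neq a_j$ for all $j$, consider at each time the quadratic form
\[
B(y,\dot y)=\dot y^2-\sum_j\frac{(x_j\dot y-\dot x_jy)^2}{a_j-s}+\frac{1-|\dot x|^2}{s}\,y^2=U\dot y^2+2Vy\dot y-Py^2.
\]

\begin{lem}\label{lem:B}
Along any trajectory inside the ellipsoid, $B$ is constant on the solutions of~(\ref{eq:String}) with $\xi=1/s$.
\end{lem}

\begin{proof}
Between impacts, $\dot y$ and $W_j=x_j\dot y-\dot x_jy$ are constant. At an impact set $h=\nu y/2s$ and $v_j=x_j/a_j$. The one-sided values of these quantities are $\dot y\mp h$ and $W_j\mp hv_j(a_j-s)$. The mean velocity is tangent to the ellipsoid, so $\sum_j v_jW_j=\dot y$. Besides, $\sum_j a_jv_j^2=1$. Hence both one-sided values of $B$ equal
\[
\dot y^2-\sum_j\frac{W_j^2}{a_j-s}+h^2s|v|^2.
\]
This is the value at the impact, because $\nu^2|v|^2/4=1-|\dot x|^2$.
\end{proof}

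In particular, the discriminant $V^2+UP$ of $B$ is given by~(\ref{eq:UVP}) also at the impacts. From now on we write $\zeta_j=(a_ja_{j+1})^{-1/2}$ for $1\le j\le n$.

\begin{pro}\label{pro:Spectrum}
Consider a proper closed trajectory inside a nondegenerate ellipsoid.
\begin{enumerate}
\item Its spectrum $\Sigma$ is the closure of $\{\xi>0:T(1/\xi)<0\}$.
\item If it is nonsingular, the nondegenerate gaps have ends $1/c_{2j+1}$ and $1/c_{2j}$, $0\le j\le n$, and their numbers are the winding numbers $m_j$. Its type is its caustic type, and $N_j=m_{j-\sigma_j}$.
\item If no $\zeta_j$ lies in $\Sigma$, then it is nonsingular and $c_{2j}<1/\zeta_j<c_{2j+1}$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) The matrix $M(1/s)$ preserves $B$, and $V^2+UP$ has the sign of $T(s)$. If $T(s)<0$, then $B$ is definite and $|\Delta|\le1$. If $T(s)>0$, then $M$ preserves each of the two null lines of $B$, so $|\Delta|\ge1$. Equality holds at only finitely many points.

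(ii) The gaps are given by (i). Let $s\in(c_{2j},c_{2j+1})$, and let $l$ be the number of the gap that contains $1/s$. The null lines of $B$ give two independent real Floquet solutions, each with $l$ zeros per period. Since $U=B(0,1)$, one of them vanishes exactly when $U=0$, that is, when $\mu_j=s$. This happens $2m_j$ times, so $l=m_j$. If $\lambda_j<a_j$, then $1/a_j$ is the right end of the gap $m_j$. Otherwise, and also for $j=n+1$, it is the left end of the gap $m_{j-1}$. We conclude by the proof of lemma~\ref{lem:Index}.

(iii) The polynomial $T$ is negative strictly between $a_j$ and $\lambda_j$. So the closed interval with these ends contains none of the points $1/\zeta_i$, and these points separate the $n$ intervals from each other and from $a_{n+1}$. If $\lambda_j=a_j$, then $T\ge0$ near $a_j$, so $1/a_j\notin\Sigma$. This is impossible, as $x_j$ is a periodic eigenfunction.
\end{proof}

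Item (ii) recovers the theorem of~\cite{DR19} that winding numbers decrease strictly. It also shows that theorem~\ref{thm:Lower} contains the bounds of~\cite{CR11}.

\subsection{Ellipsoids with prescribed winding numbers}

We fix a $\sigma$-admissible sequence $(m_0,\ldots,m_n)$ and write $m=m_0$.

\begin{pro}\label{pro:Model}
Some ellipsoids have a caustic parameter $\lambda\in\Lambda_\sigma$ all of whose trajectories close with these winding numbers. They can be chosen with all the ratios $a_{j+1}/a_j$ arbitrarily large. They can also be chosen with $\sqrt\varepsilon$ below any given number greater than $\tan(\pi(m-m_n)/2m)$.
\end{pro}

\begin{proof}
By a theorem of Davis~\cite{Da}, any sequence of $m-1$ real numbers that goes alternately up and down is the sequence of critical values, from left to right, of a real polynomial of degree $m$. Let $A>1$. Let $\Gamma$ be such a polynomial whose $l$-th critical value is $(-1)^lA^{n+1-j}$ if $l=m_j$ for some $j\ge1$, and $(-1)^l$ otherwise. We translate it so that the first root of $\Gamma-1$ is $0$. Then $\Gamma^{-1}([-1,1])$ is formed by $m$ real bands. We define $c_1<\cdots<c_{2n+1}$ by
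\[
\Gamma^{-1}([-1,1])=[0,1/c_{2n+1}]\cup\bigcup_{j=1}^n[1/c_{2j},1/c_{2j-1}].
\]
We set $a_j=c_{2j-\sigma_j}$, and take the remaining $c_i$ as caustic parameters. Then $\lambda\in\Lambda_\sigma$.

Let $\Theta$ be the branch of $\arccos\Gamma$ on the upper half-plane with positive imaginary part and $\Theta(0)=0$. It is real and increases by $\pi$ along each band. Its real part is $0$ on the negative axis and $\pi m_j$ between $1/c_{2j+1}$ and $1/c_{2j}$. For $0\le i<n$, the function $s^i\Theta(1/s)/\sqrt{T(s)}$ is holomorphic in the lower half-plane, has integrable singularities on the real axis, and is $O(|s|^{-2})$ at infinity. So its integral over $\Rset$ vanishes. The root $\sqrt T$ has sign $(-1)^j$ on $(c_{2j},c_{2j+1})$, and it is imaginary where $\Theta(1/s)$ is real. Taking real parts we get~(\ref{eq:Abel}), and theorem~\ref{thm:DR} applies.

Let $\mathcal T_m$ be the Chebyshev polynomial. We have $|\Gamma|\le A^{n-j}$ on $[0,1/c_{2j+1}]$, whereas $|\Gamma|$ reaches $A^{n+1-j}$ before $1/c_{2j}$. Chebyshev's growth inequality gives $A\le\mathcal T_m(2c_{2j+1}/c_{2j}-1)$. Hence $a_{j+1}/a_j\ge c_{2j+1}/c_{2j}\to\infty$ as $A\to\infty$.

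Finally, normalize $c_1=1$ and let $A\to1$. Any limit of $\Gamma$ equioscillates $m+1$ times on $[0,1]$, so it is $\mathcal T_m(1-2\xi)$. Therefore $1+\varepsilon\le c_{2n+1}/c_1\to1/\sin^2(\pi m_n/2m)$.
\end{proof}

\begin{cor}
If $n\ge2$, the second bound in theorem~\ref{thm:Lower} cannot be multiplied by $5$ for any type, even among ellipsoids.
\end{cor}

\begin{proof}
Write $\varkappa=\varkappa(\sigma)$. Add a large even number to all the terms of the minimal sequence of lemma~\ref{lem:Adm}. Then $m-m_n=\varkappa-2$, so the same lemma shows that the trajectories do not repeat shorter ones. We can make $m\sqrt\varepsilon\le\pi(\varkappa-2)/2+o(1)$ as $m\to\infty$. If $\sigma_1=0$, then $\varkappa\ge5$. So in all cases $\pi(\varkappa-2)/(\varkappa-3+\sigma_1)\le3\pi/2<5$.
\end{proof}

\begin{lem}[\cite{DR19}]\label{lem:Unique}
In a given ellipsoid, the type and the winding numbers of a nonsingular closed trajectory determine $\lambda$.
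\end{lem}

\begin{proof}
Let $D=\Delta-\tilde\Delta$ be the difference of the discriminants of two such trajectories, ordered so that $D'(0)\ge0$. A polynomial that is alternately $\ge0$ and $\le0$ at $k+1$ points has at least $k$ zeros, with multiplicity, in their convex hull. For $j\le n$, the components of the two spectra that contain $1/a_j$ are nested. On the smaller one, one discriminant equioscillates $m_{j-1}-m_j+1$ times and the other is bounded by $1$. So $D$ has $m_{j-1}-m_j$ zeros there. Likewise, $D/\xi$ has $m_n$ zeros in $[0,1/a_{n+1}]$. Thus $D$ has $m+1$ zeros. Hence $D\equiv0$ and the spectra coincide.
\end{proof}

\subsection{Symmetric trajectories}\label{ssec:Sym}

The following notions make sense in any smooth strictly convex $G$-invariant table. A trajectory is \emph{symmetric} when $x(-t)=Sx(t)$ for some $S\in G$. Equivalently, $x_j(0)\dot x_j(0)=0$ for all $j$. Then $t=0$ is an impact or the midpoint of a side. We call it \emph{normalized} when $x_j(0)+\dot x_j(0)>0$ for all $j$.

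We represent both impacts and sides as points $(\mathbf u,\mathbf b)$ of the tangent bundle $T\Sset^n$. For an impact, $\mathbf u$ is the unit outer normal and $\mathbf b=\dot x$. For a side, $\mathbf u$ is its direction and $\mathbf b$ is the point of its line nearest to the origin. Let $\psi$ send an impact to the next side, and a side to the next impact. Let $\mathcal R$ be time reversal composed with $S$, so $\mathcal R\psi\mathcal R=\psi^{-1}$. It acts by $(S\mathbf u,-S\mathbf b)$ on impacts and by $(-S\mathbf u,S\mathbf b)$ on sides. Its fixed sets in $T\Sset^n$ are $n$-dimensional submanifolds, closed as subsets, and independent of the table.

Let $Y_0$ and $Y_1$ be the fixed sets for the kind of a state $X$ and for the kind of $\psi^mX$, respectively. A state $X\in Y_0$ gives a closed trajectory with $m$ bounces if and only if $\psi^mX\in Y_1$.

We return to the ellipsoid. The first claim of the next lemma is the correspondence between symmetric trajectories and vertexes of a cuboid used in~\cite{CR12}.

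\begin{lem}\label{lem:Vertex}
Let $\lambda\in\Lambda_\sigma$. The equations $\mu_j(0)=c_{2j+e_j}$ define a bijection between the normalized symmetric trajectories with caustic parameter $\lambda$ and the vectors $e=(e_0,\ldots,e_n)\in\{0,1\}^{n+1}$. The initial state $X_e(\lambda)$ is smooth in $\lambda$, it is an impact if and only if $e_0=0$, and $S$ depends only on $\sigma$ and $e$. If the trajectory is closed, then $1/\mu_j(0)$ is the $m_j$-th Dirichlet eigenvalue on $[0,L]$ for $1\le j\le n$.
\end{lem}

\begin{proof}
Symmetry means that $V\equiv0$ at $t=0$. Then~(\ref{eq:UVP}) gives
\begin{equation}\label{eq:P}
P=\prod_{j=1}^n(\lambda_j-s)\Big/\prod_{j=0}^n(\mu_j-s).
\end{equation}
The poles of $P$ lie in $\{0,a_1,\ldots,a_{n+1}\}$. So each $\mu_j$ is some $c_i$, and hence an end of $[c_{2j},c_{2j+1}]$.

Conversely, fix $e$. Then $\mu_{j-1}\le a_j,\lambda_j\le\mu_j$ for $j\le n$, and $\mu_n\le a_{n+1}$. By this interlacing, the partial fractions of $U$ in~(\ref{eq:UVP}) and of~(\ref{eq:P}) determine nonnegative values of $x_j^2$, $\dot x_j^2$, and $1-|\dot x|^2$. They are consistent because $P\sim-1/s$ at infinity. We get $x_j=0\neq\dot x_j$ if $a_j$ is some $\mu_i$, and $\dot x_j=0\neq x_j$ otherwise. If $e_0=0$, then $x$ is on the ellipsoid and $\dot x$ is a tangent vector of length less than $1$. If $e_0=1$, then $x$ is inside and $|\dot x|=1$. Taking nonnegative square roots gives $X_e(\lambda)$.

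If $\mu_j(0)=a_i$, then $x_i$ is a Dirichlet eigenfunction. If $\mu_j(0)=\lambda_i$, then for $s=\lambda_i$ the form $B$ at $t=0$ is a nonzero multiple of $y^2$, so $M(1/s)$ preserves the line $y=0$. In both cases $1/\mu_j(0)$ is a Dirichlet eigenvalue, and it lies in the gap $m_j$.
\end{proof}

\begin{lem}\label{lem:Transverse}
If the trajectory of $X_e(\lambda)$ closes after $m$ bounces, then $\psi^m|_{Y_0}$ is transverse to $Y_1$ at $X_e(\lambda)$.
\end{lem}

\begin{proof}
The caustic parameters are smooth functions of a nonsingular state, so $\lambda\mapsto X_e(\lambda)$ is a local chart of $Y_0$. Let $\lambda(\tau)$ be a smooth curve through $\lambda$ such that $X=X_e(\lambda(\tau))$ satisfies $\mathcal R\psi^mX=\psi^mX+O(\tau^2)$. We must prove that $\lambda'(0)=0$. Since $\mathcal R\psi^mX=\psi^{-m}X$, we have $\psi^{2m}X=X+O(\tau^2)$.

Let $M(\xi,\tau)$ be the transfer matrix of~(\ref{eq:String}) from $X$ to $\psi^{2m}X$, sides being represented by their midpoints. Its half-trace $\Delta(\xi,\tau)$ has degree at most $m$ in $\xi$. (If $X$ is an impact, the half jumps at both ends merge under the trace.) The polynomial $\partial_\tau\Delta(\cdot,0)$ vanishes at the following points.
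\begin{itemize}
\item At $\xi=0$, because $\Delta(0,\tau)=1$.
\item At the $m-1-n$ degenerate gaps, because there $M=\pm{\rm Id}$ for $\tau=0$, and $\det M\equiv1$.
\item At the $n+1$ points $1/a_j$. There $M$ fixes the nonzero vector $(x_j,\dot x_j)$ up to $O(\tau^2)$, so $2-2\Delta=\det(M-{\rm Id})=O(\tau^2)$.
\end{itemize}
These are $m+1$ distinct points, so $\partial_\tau\Delta(\cdot,0)\equiv0$.

For $s=\lambda_j(\tau)$, the initial form $B$ is a nonzero multiple of $y^2$ or of $\dot y^2$. By lemma~\ref{lem:B}, it is preserved by $M(1/s,\tau)$ up to $O(\tau^2)$. Hence this matrix is triangular with diagonal $\pm(1,1)$ up to $O(\tau^2)$, and $\Delta(1/\lambda_j(\tau),\tau)=\pm1+O(\tau^2)$. But $\partial_\xi\Delta\neq0$ at the end $1/\lambda_j$ of a nondegenerate gap. Therefore $\lambda_j'(0)=0$.
\end{proof}

\section{Billiard inside a flat convex table}\label{sec:Flat}

\subsection{Trajectories with prescribed winding numbers}

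Given $\gamma\ge1$, let $\mathcal F_\gamma$ be the convex set of $G$-invariant functions $f$ on $\Rset^{n+1}$ that are homogeneous of degree two, are $C^2$ outside the origin, and satisfy
\[
\gamma^{-1}{\rm Id}\le\tfrac12D^2f\le\gamma\,{\rm Id}.
\]
Every $G$-invariant closed convex $C^2$ hypersurface of positive curvature is $\{f=1\}$ for some $\gamma$ and some $f\in\mathcal F_\gamma$, namely the square of its gauge. Its diagonal images are
\[
Q_{f,a}=\{x:f(\hat x)=1\},\qquad \hat x=(x_1/\sqrt{a_1},\ldots,x_{n+1}/\sqrt{a_{n+1}}).
\]
By Euler's identity, $v_j(x)=\partial_jf(\hat x)/2\sqrt{a_j}$. Since $\partial_jf$ vanishes on $\{x_j=0\}$, we can write $v_j=w_jx_j$, where $a_jw_j$ is the average of $\frac12\partial_j^2f$ on the segment from $\hat x$ to its projection on that hyperplane. These functions are continuous, and
\begin{equation}\label{eq:w}
\gamma^{-1}\le a_jw_j\le\gamma.
\end{equation}
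We say that $Q_{f,a}$ is \emph{$R$-flat} when $a_{j+1}\ge Ra_j$ for all $j$. If $R>\gamma^2$, such a table is ordered, and
\begin{equation}\label{eq:zeta}
w_1>\zeta_1>w_2>\cdots>\zeta_n>w_{n+1}.
\end{equation}

\begin{defi}
If no $\zeta_j$ is in the spectrum of a proper closed trajectory, its \emph{winding numbers} are its number of bounces $m_0$ and the indexes $m_j=\ind I_{\zeta_j}$, $1\le j\le n$.
\end{defi}

Thus $m_j$ is the number of the gap that contains $\zeta_j$. For ellipsoids these are the classical winding numbers, by proposition~\ref{pro:Spectrum}. Two trajectories are \emph{equivalent} when they differ by an element of $G$ and a shift or reversal of time.

\begin{thm}\label{thm:Existence}
Given $n$, $\gamma$, and $K$, there exists $R$ with the following property. Let $f\in\mathcal F_\gamma$, and let $Q_{f,a}$ be $R$-flat. Let $(m_0,\ldots,m_n)$ be a $\sigma$-admissible sequence with $m_0-m_n\le K$. Then $Q_{f,a}$ has at least $2^n$ nonequivalent proper closed trajectories of type $\sigma$ with these winding numbers. They cross each hyperplane $\{x_j=0\}$ exactly $m_{j-\sigma_j}$ times.
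\end{thm}

The constant $R$ does not depend on $m_0$, so a single table has all the periods.

\begin{cor}\label{cor:All}
Let $n\ge2$, and take $K=2n+1$. Each of those tables has at least $2^n$ nonequivalent trajectories of type $\sigma$ and period exactly $m$, for every $\sigma$ and every $m\ge\varkappa(\sigma)$, with $m$ even if $\sigma_1=1$. In particular, its minimal period of type $\sigma$ is $\varkappa(\sigma)$.
\end{cor}

\begin{proof}
Take the minimal sequence of lemma~\ref{lem:Adm}. Add to all its terms the largest even number not exceeding $m-\varkappa(\sigma)$. If $m-\varkappa(\sigma)$ is odd, which forces $\sigma_1=0$, add $1$ more to $m_0$. We get an admissible sequence with $m_0=m$ and $m_0-m_n\le\varkappa(\sigma)-1\le K$.

Suppose that a trajectory given by the theorem repeats a shorter one $g$ times. By theorem~\ref{thm:Floquet}(iv), the shorter one has winding numbers $m_j/g$. They are admissible, because its crossing numbers are even. Lemma~\ref{lem:Adm} gives $g(\varkappa(\sigma)-2)\le\varkappa(\sigma)-1$. As $\varkappa(\sigma)\ge4$, we get $g=1$. The last claim now follows from theorem~\ref{thm:Lower}.
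\end{proof}

Theorem~\ref{thm:3D} is the case $n=2$ of theorem~\ref{thm:Lower} and this corollary.

\subsection{The spectrum in a flat table}

Proposition~\ref{pro:Spectrum}(i) is not available outside ellipsoids. Its substitute says that the spectrum only lives at the scales of the coordinates that move.

Consider a trajectory inside $Q_{f,a}$. Set $J_k=\langle v(q_k),p_{k-1}\rangle=-\langle v(q_k),p_k\rangle$. In an ellipsoid this is the Joachimsthal integral. In general, the reflection law and Taylor's formula for $f$ at both ends of the segment $[\hat q_k,\hat q_{k+1}]$ give
\begin{equation}\label{eq:J}
2J_k=\nu_k|v(q_k)|^2,\qquad \gamma^{-1}\le\frac{2J_k}{\ell_k|\hat p_k|^2},\ \frac{2J_{k+1}}{\ell_k|\hat p_k|^2}\le\gamma.
\end{equation}
Hence $\gamma^{-2}\le J_{k+1}/J_k\le\gamma^2$.

\begin{lem}\label{lem:Gap}
There exists $C=C(n,\gamma,K)>1$ with the following property. Consider a closed trajectory inside $Q_{f,a}$, with $f\in\mathcal F_\gamma$ and any $a$. Let $s>0$ be such that $1/s\in\Sigma$. Assume that $(\sum\ell_k)(\sum\nu_k)\ge Cs$ whenever $k$ runs over $K+2$ consecutive integers. Then $1/C\le s/a_j\le C$ for some $j$ such that $x_j\not\equiv0$.
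\end{lem}

\begin{proof}
Suppose that there is a sequence of counterexamples with $C\to\infty$. All limits refer to this sequence. After a homothety, $s=1$. Passing to a subsequence, each $j$ satisfies $x_j\equiv0$, or $a_j\to0$, or $a_j\to\infty$.

\emph{Step 1: normalization.} Since $1\in\Sigma$, equation~(\ref{eq:String}) with $\xi=1$ has a complex Floquet solution $y$ whose multiplier has modulus one. We list impacts and sides with a single index $r\in\Zset$:
\begin{align*}
\rho_{2k}&=\nu_k,& u_{2k}&=y(t_k),& z_{2k}&=\nabla f(\hat q_k)/2\sqrt{J_0},\\
\rho_{2k+1}&=\ell_k,& u_{2k+1}&=\dot y(t_k+),& z_{2k+1}&=p_k/\sqrt{J_0}.
\end{align*}
We number the impacts so that the periodic sequence $\rho_r|u_r|^2$ is maximal at some $r_0\in\{0,1\}$, which we may assume fixed. By~(\ref{eq:String}), (\ref{eq:Billiard}), (\ref{eq:J}), and the fact that $\frac12\nabla f$ is $\gamma$-Lipschitz, there are constants $C_r$, depending only on $r$ and $\gamma$, such that
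\begin{gather}
u_{r+1}-u_{r-1}=(-1)^{r+1}\rho_ru_r,\label{eq:u}\\
|z_{r,j}|\le C_r\sqrt{a_j/\rho_r},\qquad |z_{r+1}-z_{r-1}|\le C_r\sqrt{\rho_r},\label{eq:z}\\
(-1)^{r+1}\sum_jz_{r,j}z_{r+1,j}/\sqrt{a_j}\ge1/C_r.\label{eq:flux}
\end{gather}
Indeed, the left side of~(\ref{eq:flux}) is $J_k/J_0$ for $r=2k-1$ and for $r=2k$.

Multiply $(\rho_r,u_r,z_r)$ by $(b^{-2},b,b)$ for even $r$, and by $(b^2,b^{-1},b^{-1})$ for odd $r$, where $b>0$. This preserves~(\ref{eq:u})--(\ref{eq:flux}), the numbers $\rho_r|u_r|^2$, and the products in the hypothesis. Choosing $b$ and rescaling $y$, we can assume that
\begin{equation}\label{eq:norm}
\rho_{r_0}=u_{r_0}=1,\qquad |u_r|\le\rho_r^{-1/2},\qquad |u_{r+1}-u_{r-1}|\le\rho_r^{1/2}.
\end{equation}
By a diagonal argument, each $\rho_r$ has a limit in $[0,\infty]$. We call $r$ \emph{light} if this limit is $0$, and \emph{heavy} if it is $\infty$. By hypothesis there are heavy indexes on both sides of $r_0$. Let $h_-<r_0<h_+$ be the nearest ones.

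\emph{Step 2: blocks.} Delete the light indexes from $[h_-,h_+]$. Split the remaining list into maximal runs of equal parity, called \emph{blocks}. The parities of the blocks alternate. The first block contains $h_-$, the last one contains $h_+$, and we call the others \emph{inner}. By~(\ref{eq:norm}), $u_r-u_{r'}\to0$ whenever $r\equiv r'\pmod2$ and all the indexes of the other parity between them are light. Also, $u_{h_\pm}\to0$. So $u\to0$ on the first and last blocks, and the block of $r_0$ is inner.

We claim that it is not the only inner block. Otherwise, let $\alpha$ and $\beta$ be the non-light indexes just before and just after it. Then $u_\alpha,u_\beta\to0$. However, (\ref{eq:u}) gives
\[
u_\beta-u_\alpha=\pm\sum_{\alpha<r<\beta,\ r\equiv r_0}\rho_ru_r.
\]
In this sum each $u_r$ tends to $1$, each $\rho_r$ is bounded, and $\rho_{r_0}=1$. This is a contradiction. Hence there are inner blocks of both parities.

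\emph{Step 3: the contradiction.} Take an index $r$ in an inner block with the parity of $h_+$. Let $\alpha$ and $\beta$ now be the non-light indexes just before and just after this block. Set
\[
F_j=(z_{\alpha,j}z_{\alpha+1,j}-z_{\beta-1,j}z_{\beta,j})/\sqrt{a_j}.
\]
As $\alpha$ and $\beta-1$ have opposite parities, (\ref{eq:flux}) gives $|\sum_jF_j|\ge1/C_\alpha$. We finish by showing that each $F_j$ tends to zero.

The indexes in $(\alpha,\beta)$ with the parity of $\alpha$ are light. So $z_{\alpha+1}-z_r$ and $z_{\beta-1}-z_r$ tend to zero, by~(\ref{eq:z}). Since $\alpha$ and $\beta$ are not light, $z_{\alpha,j}$ and $z_{\beta,j}$ are $O(\sqrt{a_j})$. Therefore
\[
F_j=\frac{z_{r,j}}{\sqrt{a_j}}\,(z_{\alpha,j}-z_{\beta,j})+o(1).
\]
By~(\ref{eq:z}), the first factor is bounded because $r$ is not light, and the second because $(\alpha,\beta)$ has no heavy index. If $x_j\equiv0$, both factors vanish. If $a_j\to0$, the second factor tends to zero. If $a_j\to\infty$, we use that $r\equiv h_+\pmod2$ with no heavy index in between. This gives $z_{r,j}=z_{h_+,j}+O(1)=o(\sqrt{a_j})$, so the first factor tends to zero.
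\end{proof}

From now on, $R=\gamma^2(C+K+2)^2$.

\begin{pro}\label{pro:Apriori}
Consider a closed trajectory with $m$ bounces inside an $R$-flat table $Q_{f,a}$, $f\in\mathcal F_\gamma$. Assume that equation~(\ref{eq:Coord}) with $j=n+1$ has a nontrivial periodic solution with $N\ge m-K$ zeros per period. Then:
\begin{enumerate}
\item no $\zeta_j$ lies in $\Sigma$; and
\item for each $j=1,\ldots,n+1$, if $I_{w_j}$ has a kernel, then $x_j\not\equiv0$.
\end{enumerate}
\end{pro}

\begin{proof}
Only $m-N$ of the $m$ half-open sides contain no zero of that solution, and $N\ge2$. So any $m-N+2$ consecutive sides, and hence any $K+2$, contain two consecutive zeros $t'<t''$. Between them the solution is, up to sign, positive and concave, with some maximum $H$. Its slope drops by at least $4H/(t''-t')$. By~(\ref{eq:w}), the drop is at most $H\gamma\sum\nu_k/a_{n+1}$. We obtain Lyapunov's inequality
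\begin{equation}\label{eq:Lyap}
\Big(\sum\ell_k\Big)\Big(\sum\nu_k\Big)\ge4a_{n+1}/\gamma
\end{equation}
over any $K+2$ consecutive values of $k$. Thus lemma~\ref{lem:Gap} applies to all $s\le a_{n+1}/\sqrt R$. Taking $s=1/\zeta_j$ proves (i), because $\sqrt R>C$.

Let $j\le n$ and $x_j\equiv0$. The lemma shows that $[1/(\gamma a_j),\gamma/a_j]$ does not meet $\Sigma$. So $I_{\gamma/a_j}$ and $I_{1/(\gamma a_j)}$ are nondegenerate and have the same index. The form $I_{w_j}$ lies between them, so it is nondegenerate too.

Finally, if $x_{n+1}\equiv0$, then $|q_k|^2\le\gamma a_n$, so $\ell_k,\nu_k\le2\sqrt{\gamma a_n}$. This contradicts~(\ref{eq:Lyap}), because $R>\gamma^2(K+2)^2$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:Existence}}

Write $m=m_0$. By proposition~\ref{pro:Model}, there is an $R$-flat ellipsoid, with parameters $a^0$, and a caustic parameter $\lambda^0\in\Lambda_\sigma$ with the given winding numbers. For $\theta\in[0,1]$, let $Q^\theta$ be the table defined by the function $(1-\theta)|x|^2+\theta f$ and the parameters $(1-\theta)a^0+\theta a$. All these functions lie in $\mathcal F_\gamma$, and all these tables are $R$-flat. The objects $\psi$, $w_j$, and $\zeta_j$ depend continuously on $\theta$.

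Fix $e\in\{0,1\}^{n+1}$. Lemma~\ref{lem:Vertex} gives a matrix $S$ and a kind of initial state, and hence the sets $Y_0$ and $Y_1$. The solutions $(\theta,X)\in[0,1]\times Y_0$ of $\psi^mX\in Y_1$ are symmetric closed trajectories with $m$ bounces. Let $Z$ be the set of solutions such that:
\begin{enumerate}
\item[(a)] the trajectory is normalized, and hence proper;
\item[(b)] $N_j=m_{j-\sigma_j}$ for $1\le j\le n+1$;
\item[(c)] $\ind I_{\zeta_j}=m_j$ for $1\le j\le n$; and
\item[(d)] exactly $m_j-1+e_j$ Dirichlet eigenvalues on $[0,L]$ lie below $\zeta_j$, for $1\le j\le n$.
\end{enumerate}

\emph{$Z$ is open in the set of solutions.} Consider a proper solution that satisfies (b). Proposition~\ref{pro:Apriori} applies, because $N_{n+1}=m_n\ge m-K$. So $\zeta_j\notin\Sigma$. Nor is $\zeta_j$ a Dirichlet eigenvalue. Indeed, an eigenfunction would be a Floquet solution, and it would be odd because the string is symmetric. Its multiplier would then equal its own inverse, so $\zeta_j\in\Sigma$. The numbers $x_j(0)+\dot x_j(0)$ do not vanish, and the zeros of $x_j$ are simple. Hence the signs in (a) and the integers in (b)--(d) are constant among nearby solutions.

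\emph{$Z$ is compact.} Take a sequence in $Z$. We can assume that $\theta$, $q_k$, $p_k$, and $\nu_k$ converge. By~(\ref{eq:Lyap}), some $\nu_k$ has a positive limit. By~(\ref{eq:J}), so do all $J_k$, $\nu_k$, and $\ell_k$. Hence the limit is a solution. Along a subsequence, each $x_j/\max|x_j|$ converges to a nontrivial periodic solution of the limit equation~(\ref{eq:Coord}), with $m_{j-\sigma_j}$ zeros per period. By proposition~\ref{pro:Apriori}(ii), the limit trajectory is proper. It satisfies (b), so it belongs to $Z$ by the previous paragraph.

\emph{Trajectories in $Z$ have type $\sigma$.} By~(\ref{eq:zeta}) and the comparison used in lemma~\ref{lem:Index}, we have $m_j\le i_j<m_{j-1}$. Besides, $i_j\in\{N_j-1,N_j\}$. If $\sigma_j=0$, then $N_j=m_j$, so $i_j=N_j$ is even. If $\sigma_j=1$, then $N_j=m_{j-1}$, so $i_j=N_j-1$ is odd.

\emph{$Z$ has exactly one point with $\theta=0$.} By proposition~\ref{pro:Spectrum}, such a point is a nonsingular trajectory of caustic type $\sigma$ with classical winding numbers $m_0,\ldots,m_n$. By lemma~\ref{lem:Unique}, its caustic parameter is $\lambda^0$. So it is $X_{e'}(\lambda^0)$ for some $e'$ with $e'_0=e_0$. Conversely, all these states satisfy (a)--(c), by propositions~\ref{pro:Spectrum} and~\ref{pro:Apriori}. Their $m_j$-th Dirichlet eigenvalue is $1/c_{2j+e'_j}$, which lies below $\zeta_j$ if and only if $e'_j=1$. Thus (d) holds if and only if $e'=e$.

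This point is transverse by lemma~\ref{lem:Transverse}. By lemma~\ref{lem:Top} in appendix~\ref{ap:Top}, the set $Z$ has a point with $\theta=1$. We obtain a trajectory inside $Q_{f,a}$ with the required properties for each of the $2^{n+1}$ vectors $e$.

It remains to see that at most two of them are equivalent to a given one, $x(t)$. Since $x$ is symmetric, an equivalent trajectory has the form $g\,x(t+\tau)$ with $g\in G$. Let $\Pi$ be the group of shifts $\tau$ such that $x(\cdot+\tau)\in Gx$. It is infinite cyclic, because it contains $L$ and preserves the impact times. If $x(\cdot+\tau)$ is symmetric, composing the two reflections gives $2\tau\in\Pi$. This leaves two classes of $\tau$ modulo $\Pi$. The vector $e$ is determined by the string seen from time $\tau$, which depends only on that class. \qed

\section{Conclusion and further questions}

The bounds $\varkappa(\sigma)$ are a consequence of Sturm comparison, and they hold in all ordered tables. For $n\ge2$, they are the exact minimal periods in the flat diagonal images of every symmetric convex table of positive curvature. Such images have many closed trajectories. The type $(0,\ldots,0)$ alone gives $2^n\binom{\lfloor(m-1)/2\rfloor}{n}$ of them with $m$ bounces, for each $m\le K+2$. The topological bounds of~\cite{FT}, which need neither symmetry nor flatness, grow linearly in $m$.

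Three questions remain open. First, the lower bounds do not need symmetry, but our existence proof does. Can it be removed? Second, the constant $R$ comes from a compactness argument and depends on $m_0-m_n$. Can it be chosen to depend only on $n$, $\gamma$, and a positive lower bound for $m_n/m_0$? A fixed table would then realize all the rational frequencies in an open set. Third, we do not know the best constant in the second bound of theorem~\ref{thm:Lower}.

\appendix

\section{An estimate for the crossing numbers}\label{ap:Cross}

\begin{lem}\label{lem:Crossings}
A proper closed trajectory with $m$ bounces inside an ordered table satisfies $N_1-N_{n+1}\le2m\sqrt\varepsilon$.
\end{lem}

\begin{proof}
Since $N_1\le m$, we can assume that $\varepsilon\le1/4$. On $Q$ we have $w_{n+1}|x|^2\le1\le w_1|x|^2$, and so
\[
(w_1-w_{n+1})|x|^2\le\varepsilon,\qquad
|x\wedge v|=\left|x\wedge\left(v-\tfrac12(w_1+w_{n+1})x\right)\right|\le\varepsilon/2.
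\]
The number $|x\wedge v|$ is the norm of the spherical gradient of the logarithm of the radial function. After a homothety, $1\le|x|\le\exp(\pi\varepsilon/2)<3/2$ on $Q$. Then $\nu_k\le3$, and the angular momenta $A_k=|q_k\wedge p_k|$ satisfy $|A_k-A_{k-1}|\le3\varepsilon/2$. Set $\delta=\frac32\sqrt\varepsilon$ and $\Omega_k=\max(A_k,\delta)$.

We interpolate the velocity linearly at each impact. The vector $(x_j,\dot x_j)$ then turns clockwise by $\pi N_j$ along the trajectory. So a continuous determination of the angle between $(x_1,\dot x_1)$ and $(x_{n+1},\dot x_{n+1})$ changes by $\pi(N_1-N_{n+1})$ in absolute value.

A matrix $g\in SL_2(\Rset)$ applied to both vectors transports such a determination in a canonical way: it stays in the same interval $(\pi l,\pi l+\pi)$, or at the same multiple of $\pi$. The change is at most
\[
d(g)=\sqrt{(g_{11}-g_{22})^2+(g_{12}+g_{21})^2}.
\]
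Indeed, write $g(z)=\alpha z+\beta\bar z$ with $|\alpha|^2-|\beta|^2=1$. Each argument moves by $\arg\alpha$ with an error at most $\arcsin|\beta/\alpha|=\arctan|\beta|$, and $2|\beta|=d(g)$.

We can therefore compute the total change in any periodic family of unimodular frames. At both ends $x$ of the $k$-th side we replace $(y,\dot y)$ by $(\sqrt{\Omega_k}\,Y,Z/\sqrt{\Omega_k})$, where
\[
Y=y/|x|,\qquad Z=|x|\dot y-y\langle x,p_k\rangle/|x|.
\]
In these frames, the passage along the side acts on both vectors by the matrix
\[
g=\frac1{|q_k||q_{k+1}|}\begin{pmatrix}\langle q_k,q_{k+1}\rangle&\ell_k\Omega_k\\-\ell_kA_k^2/\Omega_k&\langle q_k,q_{k+1}\rangle\end{pmatrix}.
\]
Since $\ell_k\le2|q_k||q_{k+1}|$, we have $d(g)\le2(\Omega_k^2-A_k^2)/\Omega_k\le2\delta$.

At the impact $q_k$, the component $Y$ of the $j$-th vector is unchanged, and $Z$ changes by $-\nu_k(w_j|q_k|^2-1)Y$. This shear turns the vector by at most $\nu_k\big|w_j|q_k|^2-1\big|/\delta$. For $j=1$ and $j=n+1$ these bounds add up to $\nu_k(w_1-w_{n+1})|q_k|^2/\delta\le3\varepsilon/\delta$. Finally, replacing $\Omega_{k-1}$ by $\Omega_k$ applies a diagonal matrix with
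\[
d=|\Omega_k-\Omega_{k-1}|/\sqrt{\Omega_k\Omega_{k-1}}\le3\varepsilon/2\delta.
\]
Altogether, $\pi(N_1-N_{n+1})\le m(2\delta+9\varepsilon/2\delta)=6m\sqrt\varepsilon$.
\end{proof}

\section{A topological lemma}\label{ap:Top}

The following is the homotopy invariance of intersection numbers modulo two.

\begin{lem}\label{lem:Top}
Let $Y_0$ be an $n$-dimensional manifold. Let $Y_1$ be a submanifold of codimension $n$ in a manifold $\mathcal M$, closed as a subset. Let $\Psi$ be a continuous map from an open subset of $[0,1]\times Y_0$ to $\mathcal M$, with $\Psi(0,\cdot)$ smooth. Let $Z$ be a compact and relatively open subset of $\Psi^{-1}(Y_1)$. Assume that $Z$ has exactly one point with $\theta=0$, and that $\Psi(0,\cdot)$ is transverse to $Y_1$ there. Then $Z$ has a point with $\theta=1$.
\end{lem}

\begin{proof}
Otherwise $Z$ has an open neighborhood $W$, whose closure is a compact subset of the domain contained in $\{\theta<1\}$, such that $\overline W\cap\Psi^{-1}(Y_1)=Z$. We approximate $\Psi$ uniformly on $\overline W$ by a smooth map that is transverse to $Y_1$ and agrees with $\Psi$ at $\theta=0$; see~\cite{Hi}. If the approximation is close enough, the image of $\overline W\setminus W$ still avoids $Y_1$. The preimage of $Y_1$ in $W$ is then a compact one-dimensional manifold with exactly one boundary point, which is impossible.
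\end{proof}

\end{document}
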